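# Sharp moduli of continuity for quasilinear parabolic equations on CD(K,N) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Tu and Wang estimated the modulus of continuity of solutions to isotropic quasilinear Dirichlet problems on smooth weighted manifolds. We prove a stronger estimate with no smoothness assumption on the space or its boundary. It holds on essentially non-branching CD(K,N) spaces, which need not be infinitesimally Hilbertian. We also obtain the Andrews–Clutterbuck estimate for concave moduli on such spaces. As a consequence, the $p$-heat flow maps bounded functions to Lipschitz functions for every $1<p<\infty$. The proof replaces the two-point maximum principle by a variational argument on a needle decomposition.

## 1. Previous results and what is new

On a weighted manifold $(M,g,e^{-f}d\mathrm{vol})$, consider
$$u_t=\alpha(|\nabla u|)\Delta_\infty u+\beta(|\nabla u|)\big(\Delta u-\Delta_\infty u-\langle\nabla f,\nabla u\rangle\big),\tag{1}$$
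where $\Delta_\infty u=|\nabla u|^{-2}\nabla^2u(\nabla u,\nabla u)$.

Andrews and Clutterbuck [AC] showed that the inequality $|u(y,t)-u(x,t)|\le2\varphi(d(x,y)/2,t)$ is preserved on closed manifolds when $\varphi$ is a supersolution of a one-dimensional model equation. Weights and viscosity solutions are treated in [AN, LW, LTW].

The main theorem of Li, Tu and Wang [LTW, Theorem 1.1] is the Dirichlet version, for concave $\varphi$. It assumes $\mathrm{Ric}^N_f\ge(N-1)\kappa$ and $H_f\ge(N-1)\Lambda$. For $N=\infty$ it assumes $\mathrm{Ric}_f\ge0$ and $H_f\ge0$. Other developments of the method, such as [Li, JL, AHS], also require a smooth space.

On nonsmooth spaces, the closest results I know are the following.

- For the linear heat flow, Lipschitz estimates hold on RCD spaces [AGS], and reflection-coupling estimates pass to Gromov–Hausdorff limits of manifolds [KS].
- Profeta and Sturm [PS] proved Lipschitz estimates for the linear Dirichlet heat flow when the double of the domain is RCD.
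- For quasilinear *elliptic* equations on RCD(K,N) spaces, Benatti and Violo [BV] proved Lipschitz regularity for a restricted range of $p$. Schulz and Violo [SV] proved it locally and for all $p$.

All of these use the Hilbertian structure. Ohta and Sturm [OS] proved gradient estimates without it, but on smooth Finsler manifolds.

This paper adds the following.

1. The sharp quasilinear parabolic estimate holds on essentially non-branching CD spaces, with or without boundary (Theorems 1 and 2). To my knowledge this is new for nonlinear equations even on RCD spaces, and for the heat flow on general CD spaces.
2. Theorem 1 improves [LTW] on manifolds too. It uses a smaller distance and allows all curvature bounds when $N=\infty$. It also separates the modulus from the boundary barrier: the equation for the modulus does not involve the mean curvature, and the barrier need not be concave.
3. The $p$-heat flow on these spaces is Lipschitz regularizing, with no regularity assumed in advance (Theorem 3).

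Section 7 also shows that [LTW, Theorem 1.1(1)], as stated in the arXiv version, fails for $\Lambda>0$. Theorem 1 gives a correct statement in that range.

## 2. Setting and results

Throughout, $(X,d,m)$ is an essentially non-branching $\mathrm{CD}(K_0,N_0)$ space for some $K_0\in\mathbb R$ and $1<N_0<\infty$. We assume that $m$ has full support and that $X$ is not a point. Then $X$ is proper, geodesic and locally doubling, and it supports a local Poincaré inequality [St, Ra]. The set $\Omega\subset X$ is nonempty, bounded and open.

### Rays and curvature bounds

We use the needle decomposition, due to Klartag [Kl] on manifolds and to Cavalletti and Mondino in this setting. See [CM1], [CM2, §3] and, for maximality of the rays, [CMi, Theorem 7.10].

**Needle decomposition.** *Let $\zeta:X\to\mathbb R$ be 1-Lipschitz. Write $x\sim y$ if $|\zeta(x)-\zeta(y)|=d(x,y)$, and let $\mathcal T$ be the set of points related to some other point. There is a subset $\mathcal S$ of full measure in $\mathcal T$ on which $\sim$ is an equivalence relation.*

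*Each class $X_q$, called a ray, is mapped isometrically by $\zeta$ onto an open interval. Its closure contains every point of $X$ related to a point of $X_q$. In the coordinate $z=\zeta$ there is a disintegration*
$$m|_{\mathcal S}=\int h_q(z)\,dz\,d\mathfrak q(q),\qquad h_q>0 .$$
*The function $\log h_q$ is locally semiconcave, and its right derivative $\omega$ satisfies $\omega'\le-K_0-\omega^2/(N_0-1)$ in distributions.*

Let $K\in\mathbb R$ and $N\in(1,\infty]$, with $1/(N-1)=0$ if $N=\infty$. We say that **$\mathrm{Ric}_N\ge K$ in $\Omega$** if, for every $\zeta$ and almost every ray,
$$\omega'\le-K-\frac{\omega^2}{N-1}\quad\text{on the part of the ray inside }\Omega.\tag{2}$$

This holds if $X$ is $\mathrm{CD}(K,N)$ with $N<\infty$.

It also holds if $\Omega$ is the interior of a compact weighted manifold with $\mathrm{Ric}^N_f\ge K$ and $X$ is any closed smooth extension. Indeed, small closed balls in $\Omega$ are convex, hence $\mathrm{CD}(K,N)$ [St]. Apply the decomposition in these balls and use uniqueness of disintegration. For $N=\infty$, use $\mathrm{Ric}_f^{N'}\ge K-O(1/N')$ and let $N'\to\infty$.

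If $\Omega\ne X$, put
$$\rho=d(\cdot,X\setminus\Omega),\qquad R=\max\rho,\qquad \hat d(x,y)=\min\{d(x,y),\ \rho(x)+\rho(y)\}.$$
Thus $\hat d$ is the shortcut distance of [PS]. The rays of $\rho$ cover almost all of $\Omega$ and have parameter intervals $(0,l_q)$.

We say that **$\partial\Omega$ has mean curvature at least $H$** if $\limsup_{z\downarrow0}\omega(z)\le-H$ on almost every ray of $\rho$. This is modelled on [Ke, BKMW]. For a smooth boundary it means $H_f\ge H$.

Let $b_H$ solve
$$b'=K+\frac{b^2}{N-1},\qquad b(0)=H,\tag{3}$$
and set $b_H=+\infty$ from its positive blow-up time on, if there is one. In the notation of [LTW], $b_H=(N-1)T_{\kappa,\Lambda}$ when $K=(N-1)\kappa$ and $H=(N-1)\Lambda$. For $N=\infty$, $b_H(s)=H+Ks$.

### The equation

Fix $p\in[1,\infty)$. Write $N^{1,p}$ for the Newtonian Sobolev space and $|Du|$ for the minimal $p$-weak upper gradient [BB]. Fix also two functions:

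- $a\in C[0,\infty)\cap C^1(0,\infty)$, with $a(0)=0$ and $a'>0$;
- $\mu:[0,\infty)\to[0,\infty)$, positive and $C^1$ on $(0,\infty)$, with $\mu(r)\le C(1+ra(r))$.

Put $\Phi(r)=\int_0^ra$. For $u\in C(\Omega)\cap N^{1,p}_{\rm loc}(\Omega)$, we write $\Delta_au=g$ if $g$ and $|Du|\,a(|Du|)$ are locally integrable and
$$\int\big[\Phi(|D(u-\eta)|)-\Phi(|Du|)\big]\,dm\ge\int g\eta\,dm\qquad\text{for all }\eta\in C_c(\Omega)\cap N^{1,p}(X).\tag{4}$$
We study
$$\mu(|Du|)\,(u_t-F)=\Delta_au,\qquad |F(x,t)|\le F_0.\tag{5}$$
A **solution** is a function $u\in C(\overline\Omega\times[0,T))$ with $u_t\in L^1_{\rm loc}(\Omega\times(0,T))$ that satisfies (5) for almost every $t$. If $\mu$ is not constant, we also require $u_t\in L^\infty_{\rm loc}(\Omega\times(0,T))$.

On a weighted manifold, (5) with $F=0$ is a weak form of (1) with
$$\alpha(r)=\frac{a'(r)}{\mu(r)},\qquad\beta(r)=\frac{a(r)}{r\mu(r)} .$$
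Every pair of positive $C^1$ coefficients arises this way, subject only to our conditions at $r=0$ and $r=\infty$. Examples include:

- the $p$-Laplacian for all $p>1$;
- graphical mean curvature flow;
- the normalized $p$-Laplacian for $p\ge2$.

Write $\mathcal L_b\varphi=\alpha(\varphi')\varphi''-b\,\beta(\varphi')\varphi'$. An **$H$-supersolution on $[0,\ell]$** is a smooth function $\varphi:[0,\ell]\times[0,T)\to[0,\infty)$ with $\varphi'>0$ and
$$\varphi_t\ge\mathcal L_b\varphi+F_0$$
for some continuous real-valued $b\le b_H$ on $[0,\ell]$. When $b_H$ is finite there, one simply takes $b=b_H$. We allow $\varphi'\ge0$ if $\alpha(r)$ and $r\beta(r)$ extend continuously to $r=0$. Concavity always refers to the first variable.

### Results

**Theorem 1 (Dirichlet problem).** *Let $\Omega\ne X$. Suppose that $\mathrm{Ric}_N\ge K$ in $\Omega$ and that $\partial\Omega$ has mean curvature at least $H$. Let $u$ solve (5) and vanish on $\partial\Omega$.*

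*On $[0,R]$, let $\psi$ be an $H$-supersolution and let $\varphi\ge\psi$ be a concave $0$-supersolution. If*
$$|u(x,t)|\le\psi(\rho(x),t),\qquad |u(y,t)-u(x,t)|\le2\varphi\Big(\frac{\hat d(x,y)}2,t\Big)\tag{6}$$
*hold for all $x,y\in\overline\Omega$ at $t=0$, then they hold for all $t\in[0,T)$.*

When $d(x,y)\ge\rho(x)+\rho(y)$, the second inequality in (6) follows from the first, because
$$\psi(\rho(x),t)+\psi(\rho(y),t)\le2\varphi\Big(\frac{\rho(x)+\rho(y)}2,t\Big).\tag{7}$$
So the initial conditions of [LTW] imply (6) at $t=0$ with $\psi=\varphi$. For $H\le0$ we have $b_H\le b_0$, so their comparison function is admissible in both roles.

**Theorem 2 (no boundary).** *Let $\Omega=X$ be compact with $\mathrm{Ric}_N\ge K$. Let $u$ solve (5), and let $\varphi$ be a concave $0$-supersolution on $[0,\frac12\operatorname{diam}X]$. If $|u(y,t)-u(x,t)|\le2\varphi(d(x,y)/2,t)$ holds for all $x,y$ at $t=0$, then it holds for all $t\in[0,T)$.*

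For $1<p<\infty$, let $S_t$ be the $L^2(\Omega)$-gradient flow of $\mathrm{Ch}_p(v)=\frac1p\int|Dv|^p\,dm$, with domain $N_0^{1,p}(\Omega)\cap L^2$. Write $\Delta_p$ for $\Delta_a$ with $a(r)=r^{p-1}$. Functions are extended by zero outside $\Omega$, and $\mathrm{Lip}$ is the Lipschitz constant on $X$.

**Theorem 3.** *Assume the geometric hypotheses of Theorem 1 and put $\ell=R$, or those of Theorem 2 and put $\ell=\frac12\operatorname{diam}X$ and $H=0$. Choose $B\ge0$ with $b_0,b_H\ge-B$ on $[0,\ell]$, and let $\Gamma(s)=\int_0^se^{Bz}dz$.*

*(a) If $u_0$ is Lipschitz, then $S_tu_0$ is a solution in the above sense, so Theorem 1 or 2 applies to it.*

*(b) If $u_0\in L^\infty(\Omega)$, then $\mathrm{Lip}(S_tu_0)^{p-1}\le\Gamma(\ell)\|u_0\|_\infty/t$.*

*(c) If $u\in C(\overline\Omega)$ vanishes on $\partial\Omega$ and $\Delta_pu\in L^\infty(\Omega)$, then $\mathrm{Lip}(u)^{p-1}\le\Gamma(\ell)\|\Delta_pu\|_\infty$.*

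*(d) If $p=2$ and $H\ge0$, then, with $\vartheta(t)=\int_0^te^{2Kz}dz$,*
$$\mathrm{Lip}(S_tu_0)\le e^{-Kt}\,\mathrm{Lip}(u_0),\qquad \mathrm{Lip}(S_tu_0)\le\frac{\|u_0\|_\infty}{\sqrt{\pi\vartheta(t)}}.$$

**Method.** We measure a violation of the modulus by a least-squares distance to Lipschitz functions, and test the equation with the residual. The optimal Lipschitz function is a Kantorovich potential, and its rays supply the curvature term. Maximizing over its slope gives a variance bound. A Cramér–Rao type inequality turns that bound into the sharp term $\alpha\varphi''$.

Testing against transport potentials is in the spirit of the five gradients inequality [DMSV]. Theorem 3(a) uses the classical Hilbert–Haar device of an inactive Lipschitz constraint.

## 3. Three lemmas

Integrals without a displayed measure are with respect to $m$. A prime on a function on $X$ denotes its derivative along a ray.

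**Lemma 4.** *Suppose $\mathrm{Ric}_N\ge K$ in $\Omega$. The following hold on almost every ray.*

*(i) If $x<y$ and $[x,y]\subset\Omega$, then $\omega(x)-\omega(y)\ge2b_0((y-x)/2)$.*

*(ii) If $y-x\ge r>0$, then $\omega(y)\le C_r$ and $\omega(x)\ge-C_r$, where $C_r$ depends only on $r,K_0,N_0$.*

*(iii) If $\zeta=\rho$ and $\partial\Omega$ has mean curvature at least $H$, then $\omega\le-b_H$.*

*Proof.* Let $b$ solve the differential equation in (3), and put $\chi=\exp(-\frac2{N-1}\int b)$. By (2),
$$\big(\chi(\omega+b)\big)'\le-\frac{\chi(\omega+b)^2}{N-1}\le0 .$$
Taking $b=b_H$ gives (iii). For (i), take $b(z)=b_0(z-\frac{x+y}2)$, and use that $b_0$ is odd and $\chi(x)=\chi(y)$. Blow-up of $b$ in the relevant range is impossible: the inequalities on shorter intervals would contradict the local boundedness of $\omega$.

For (ii), choose $c>0$ with $K_0\ge-(N_0-1)c^2$. The standard Riccati comparison for $\omega'\le(N_0-1)c^2-\omega^2/(N_0-1)$ gives the claim with $C_r=(N_0-1)c\coth(cr)$. ∎

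**Lemma 5.** *(i) If $u\in C(\Omega)\cap N^{1,p}_{\rm loc}(\Omega)$, then on almost every ray $u$ is locally absolutely continuous in $\Omega$, and $|u'|\le|Du|$ almost everywhere.*

*(ii) Let $v\ge0$ be locally absolutely continuous on a ray, with $v,v'\in L^1(h\,dz)$, and let $c$ be a bounded function.*

- *If $v$ vanishes near the lower end and $\omega\le c$ on $\{v>0\}$, then $\int v'h\,dz\ge-\int cvh\,dz$.*
- *If $v$ vanishes near the upper end and $\omega\ge c$ on $\{v>0\}$, then $\int v'h\,dz\le-\int cvh\,dz$.*

*Proof.* (i) The curves on which the upper gradient inequality fails have zero $p$-modulus. Hence some Borel function $G\ge0$ in $L^p$ has infinite integral on all of them. By the disintegration, $G$ and $|Du|$ are locally integrable along almost every ray inside $\Omega$. On such a ray the upper gradient inequality holds on every compact segment in $\Omega$, which gives the claim.

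(ii) In the first case,
$$0\le v(z)h(z)=\int^z(v'+\omega v)h\le\int^z(v'+cv)h .$$
Let $z$ tend to the upper end. The second case is symmetric. ∎

Put
$$\mathcal D(r,k)=(a(r)-a(k))(r-k)\ge0.$$

**Lemma 6.** *Let $A\ge1$ and $0<\theta<\frac12$. There are $y_\theta,\delta_\theta>0$ with the following properties.*

*(i) Let $k\in[1/A,A]$ and $\gamma=(1-2\theta)a'(k)$. For all $r\ge0$ and $|y|\le y_\theta$,*
$$(1-\theta)\mathcal D(r,k)+2\gamma y(r-k)\ge-\gamma y^2.\tag{8}$$

*(ii) Let $r=|Du|$ and $\Delta_au=\mu(r)g$. Let $\sigma\in C_c(\Omega)\cap N^{1,p}(X)$ with $|\sigma|\le\delta_\theta$. Suppose that $|D(u-\sigma)|\le k$ on $\{\sigma\ne0\}$, where $k$ is a function with values in $[1/A,A]$. If $\mu$ is not constant, suppose also that $|g|\le A$ there. Then*
$$\int\mu(k)g\sigma\le A\theta\int|\sigma|-\int_{\{\sigma\ne0\}}\big[a(k)(r-k)+(1-\theta)\mathcal D(r,k)\big].\tag{9}$$

*Proof.* (i) Since $a'$ is continuous and positive, there is $r_\theta>0$, independent of $k$, such that $(1-\theta)|a(r)-a(k)|\ge\gamma|r-k|$ for $|r-k|\le r_\theta$. By monotonicity of $a$,
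$$(1-\theta)\mathcal D(r,k)\ge\gamma|r-k|\min\{|r-k|,r_\theta\}\qquad\text{for all }r\ge0 .$$
This gives (8) with $y_\theta=r_\theta/2$.

(ii) For $0<\tau<1$ we have $|D(u-\tau\sigma)|\le(1-\tau)r+\tau k$ on $\{\sigma\ne0\}$. By locality, $|D(u-\tau\sigma)|=r$ almost everywhere else. Insert $\eta=\tau\sigma$ in (4), divide by $\tau$, and let $\tau\downarrow0$. Dominated convergence gives
$$\int\mu(r)g\sigma\le-\int_{\{\sigma\ne0\}}a(r)(r-k)=-\int_{\{\sigma\ne0\}}\big[a(k)(r-k)+\mathcal D(r,k)\big].$$
This proves (9) when $\mu$ is constant.

In general, $|\mu(r)-\mu(k)|\le\theta+C_\theta\mathcal D(r,k)$. For $r$ near $k$ this follows from continuity. Away from $k$ it follows from $\mathcal D(r,k)\ge c(1+ra(r))$ and the growth condition on $\mu$. Replacing $\mu(r)$ by $\mu(k)$ therefore costs at most
$$A\theta\int|\sigma|+AC_\theta\delta_\theta\int_{\{\sigma\ne0\}}\mathcal D(r,k).$$
Take $\delta_\theta=\theta/(AC_\theta)$. ∎

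## 4. The two-point inequality

Assume $\mathrm{Ric}_N\ge K$ in $\Omega$. Fix $A\ge1$, $\ell>0$, a compact set $\Sigma\subset\Omega$, and a continuous function $b\le b_0$ on $[0,\ell]$. For $u\in C(\overline\Omega)$ and $\phi\in C^2[0,\ell]$, put
$$Z(x,y)=u(y)-u(x)-2\phi\big(\min\{d(x,y)/2,\ell\}\big).$$
We make two assumptions.

**(H1)** $\phi(0)>0$, and both $\phi'$ and $-\phi''$ take values in $[1/A,A]$.

**(H2)** If $Z(x,y)\ge0$, then $x,y\in\Sigma$, $1/A\le d(x,y)\le2\ell$, and every minimizing geodesic from $x$ to $y$ lies in $\Omega$.

For $s\in[0,\ell]$ let $k_s=\phi'(s)$ and $\lambda_s=\phi(s)-s\phi'(s)>0$. The tangent line at $s$ satisfies
$$k_sz+\lambda_s\ge\phi(\min\{z,\ell\})\quad(z\ge0),\qquad k_sz+\lambda_s-\phi(z)\ge\frac{(z-s)^2}{2A}\quad(0\le z\le\ell).\tag{10}$$
Define
$$E(s)=\min_{\mathrm{Lip}(\zeta)\le1}\frac12\int_\Omega\big(|u-k_s\zeta|-\lambda_s\big)_+^2,\qquad \mathcal E(u,\phi)=\max_{0\le s\le\ell}E(s).$$
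By truncation we may restrict to $|\zeta|\le A\|u\|_\infty$. The Arzelà–Ascoli theorem then shows that the minimum is attained and that $E$ is continuous.

We have
$$\mathcal E(u,\phi)=0\iff Z\le0.\tag{11}$$
Indeed, $E(s)=0$ holds exactly when $u(y)-u(x)\le k_sd(x,y)+2\lambda_s$ for all $x,y$. For the "if" direction, take $k_s\zeta=\lambda_s+\min_x(u(x)+k_sd(x,\cdot))$. Now (11) follows from (10) and (H2).

We also need a duality inequality. Suppose that $\tilde\sigma$ is bounded, vanishes off $\Omega$, and satisfies $\int\xi\tilde\sigma\le s\int|\tilde\sigma|$ for every 1-Lipschitz $\xi$, where $s\in[0,\ell]$. Since $\frac12(|z|-\lambda)_+^2\ge zw-\lambda|w|-\frac12w^2$ for real $z,w$,
$$\mathcal E(u,\phi)\ge E(s)\ge\int u\tilde\sigma-\phi(s)\int|\tilde\sigma|-\frac12\int\tilde\sigma^2.\tag{12}$$
This inequality does not use (H2).

**Proposition 7.** *For every $\varepsilon>0$ there is $\delta>0$, independent of $u$ and $\phi$, with the following property. Assume (H1), (H2) and $0<\max Z\le\delta$. Then there are $s_*\in[0,\ell]$ and a continuous function $\sigma$, supported in $\Sigma$, with $|\sigma|\le\delta$ and $M:=\int|\sigma|>0$, such that:*

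*(a) $\int\xi\sigma\le s_*M$ for every 1-Lipschitz $\xi$, and*
$$\mathcal E(u,\phi)=\int u\sigma-M\phi(s_*)-\frac12\int\sigma^2 .$$

*(b) If $\Delta_au=\mu(|Du|)g$, where $\mu$ is constant or $|g|\le A$ on $\Sigma$, then*
$$\int g\sigma\le M\big(\mathcal L_b\phi(s_*)+\varepsilon\big).$$

*Proof.* **Step 1: the residual.** Let $s_*$ maximize $E$, and let $\zeta$ be a minimizer for $E(s_*)$. Put $k=k_{s_*}$, $\lambda=\lambda_{s_*}$ and $P=-\phi''(s_*)$. Define
$$\sigma=(u-k\zeta-\lambda)_+-(k\zeta-u-\lambda)_+\quad\text{in }\Omega,\qquad\sigma=0\quad\text{elsewhere}.$$
By (11), $M>0$. Since $\sigma^2=(u-k\zeta)\sigma-\lambda|\sigma|$,
$$\mathcal E(u,\phi)=\frac12\int\sigma^2=\int u\sigma-k\int\zeta\sigma-\lambda M-\frac12\int\sigma^2.\tag{13}$$

Varying $\zeta$ along $\zeta+\tau(\xi-\zeta)$ shows that $\int\xi\sigma\le\int\zeta\sigma$ for every 1-Lipschitz $\xi$. In particular $\int\sigma=0$. By Kantorovich duality, there is a coupling $\pi$ of $\sigma_-m$ and $\sigma_+m$ concentrated on the pairs $(x,y)$ with
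$$\sigma(x)<0<\sigma(y),\qquad\zeta(y)-\zeta(x)=d(x,y).$$
Call all such pairs *active*. For an active pair at distance $d$,
$$|\sigma(x)|+|\sigma(y)|+2\big[kd/2+\lambda-\phi(\min\{d/2,\ell\})\big]=Z(x,y).$$
By (10), $Z(x,y)>0$, so (H2) applies to the pair. Using (10) again,
$$|\sigma(x)|+|\sigma(y)|\le\delta,\qquad|d-2s_*|\le e:=2\sqrt{A\delta}.\tag{14}$$

Almost every point of the open set $\{\sigma\ne0\}$ belongs to an active pair, so such points are dense in it. Hence $|\sigma|\le\delta$ and $\operatorname{supp}\sigma\subset\Sigma$. In particular $\sigma$ is continuous on $X$.

**Step 2: the residual along a ray.** Decompose $m$ along the rays of $\zeta$. Almost every point of $\{\sigma\ne0\}$ lies in $\mathcal S$, so $\pi$ only couples points of the same ray. Consequently
$$\int\sigma_+h\,dz=\int\sigma_-h\,dz\tag{15}$$
on almost every ray.

Consider a ray on which $\sigma\not\equiv0$, and let $U_\pm=\{\pm\sigma>0\}$. These are bounded open subsets of its parameter interval. Apart from a null set of rays, almost every point of $U_+\cup U_-$ has an active partner on the ray. Thus $\inf U_-\le\inf U_+$ and $\sup U_-\le\sup U_+$.

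Every pair $x\in U_-$, $y\in U_+$ with $x<y$ is active. Fixing $y$ and letting $x\to\inf U_-$ in (14) gives
$$|y-\inf U_--2s_*|\le e\qquad\text{for all }y\in U_+.$$
So $\operatorname{diam}U_+\le2e$, and symmetrically $\operatorname{diam}U_-\le2e$.

By (H2) and (14), $2s_*\ge1/A-e$. Take $\delta$ so small that $4e<1/A$. Then $y-x\ge2s_*-3e>0$ for all $x\in U_-$ and $y\in U_+$. Therefore *$U_-$ lies entirely below $U_+$, and every pair in $U_-\times U_+$ is active.*

**Step 3: a variance bound.** Let $\nu\ge0$. On each ray, let $c_\pm^\nu$ be the mean of $z$ over $\{\pm\sigma>\nu\}$ with respect to $h\,dz$, whenever this set is nonempty. Put $\eta_\nu=z-c^\nu_\pm$ on these two sets and $\eta_\nu=0$ elsewhere. The function $\eta_\nu$ is measurable by the disintegration. It satisfies $|\eta_\nu|\le2e$ and
$$V_\nu:=\int\eta_\nu^2=\int\zeta\eta_\nu .$$

Fix $\nu>0$. For small $|\tau|$, the function $\sigma_\tau=\sigma+\tau\eta_\nu$ has the same sign as $\sigma$. It also has the same positive mass and the same negative mass on each ray.

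For 1-Lipschitz $\xi$, the function $\zeta-\xi$ is nondecreasing along rays. By (15), and since $U_-$ lies below $U_+$,
$$\int\xi\sigma_\tau\le\int\zeta\sigma_\tau=:Ms_\tau,\qquad s_\tau=s_0+\tau V_\nu/M .$$
The number $s_\tau$ is an average of half-distances of active pairs, so $s_\tau\in[0,\ell]$. By (12),
$$\mathcal E(u,\phi)\ge\int u\sigma_\tau-M\phi(s_\tau)-\frac12\int\sigma_\tau^2.\tag{16}$$

At $\tau=0$, comparison with (13) gives $ks_0+\lambda\le\phi(s_0)$. By (10), $s_0=s_*$, and equality holds in (16) at $\tau=0$. This proves (a).

The right side of (16) therefore has a local maximum at $\tau=0$. Its second derivative there is $PV_\nu^2/M-V_\nu$, so $PV_\nu\le M$. As $\nu\downarrow0$, the functions $\eta_\nu$ converge boundedly almost everywhere to $\eta:=\eta_0$. Hence
$$P\int\eta^2\le M.\tag{17}$$

**Step 4: integration along rays.** Assume the hypotheses of (b), and write $r=|Du|$. Fix $\theta\in(0,\frac12)$ and put
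$$\gamma=(1-2\theta)a'(k),\qquad w=a(k)-2\gamma P\eta\operatorname{sgn}\sigma .$$
Below, $o(1)$ denotes quantities tending to zero with $\delta$, uniformly in $u$, $\phi$ and the ray. Thus $w=a(k)+o(1)$, and $w>0$ for small $\delta$.

Fix a ray as in Step 2, and let $\hat b=\min\{b(s):|s-s_*|\le e/2\}$. Then $\hat b=b(s_*)+o(1)$. By (H2), (14) and Lemma 4, with $C=C_{1/A}$,
$$\sup_{U_+}\omega+\hat b\le\inf_{U_-}\omega-\hat b,\qquad\sup_{U_+}\omega\le C,\qquad\inf_{U_-}\omega\ge-C.$$
So there is a number $c$, depending on the ray, with $|c|\le C+|\hat b|$ and
$$\omega\le c-\hat b\ \text{ on }U_+,\qquad\omega\ge c+\hat b\ \text{ on }U_-.$$

On $U_\pm$, the function $w$ agrees with an affine function of slope $\mp2\gamma P$. Hence $w\sigma'=(w\sigma)'+2\gamma P|\sigma|$ on both sets. Also $\sigma'=u'-k\le r-k$ there, by Lemma 5(i).

The function $w\sigma_+$ vanishes near the lower end of the ray, and $w\sigma_-$ vanishes near the upper end. Their derivatives lie in $L^1(h\,dz)$ on almost every ray, because $r\in L^1(\Sigma)$. Lemma 5(ii) gives
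$$\int_{U_+\cup U_-}w(r-k)h\,dz\ge(\hat b-c)\int w\sigma_+h\,dz+(\hat b+c)\int w\sigma_-h\,dz+2\gamma P\int|\sigma|h\,dz .$$
By (15), the terms containing $c$ cancel up to $o(1)\int|\sigma|h\,dz$. Integrating over the rays,
$$\int_{\{\sigma\ne0\}}w(r-k)\ge M\big(a(k)b(s_*)+2\gamma P-o(1)\big).\tag{18}$$

**Step 5: conclusion.** For small $\delta$ we may apply (8) with $y=P\eta\operatorname{sgn}\sigma$. It gives
$$a(k)(r-k)+(1-\theta)\mathcal D(r,k)\ge w(r-k)-\gamma P^2\eta^2 .$$
On $\{\pm\sigma>0\}$ we have $u-\sigma=k\zeta\pm\lambda$, so (9) applies once $\delta\le\delta_\theta$. Combining it with (17) and (18),
$$\mu(k)\int g\sigma\le M\big(A\theta-a(k)b(s_*)-\gamma P+o(1)\big).$$
Finally, $\mu(k)\mathcal L_b\phi(s_*)=-a'(k)P-a(k)b(s_*)$. Choosing first $\theta$ and then $\delta$ small proves (b). ∎

## 5. Proofs of Theorems 1 and 2

Fix $T'<T$ and $0<\varepsilon<1$. For a supersolution $\varphi$ with drift $b$, put
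$$\tilde\varphi=\varphi+\varepsilon(1+t)+\varepsilon'(1-e^{-s}).$$
If $0<\varepsilon'\le\varepsilon$ is small enough, uniform continuity gives
$$\tilde\varphi_t\ge\mathcal L_b\tilde\varphi+F_0+\varepsilon/2\qquad\text{for }t\le T'.\tag{19}$$
Moreover $\tilde\varphi\ge\varepsilon$ and $\tilde\varphi'>0$. If $\varphi$ is concave, then $\tilde\varphi''<0$. Define $\tilde\psi$ in the same way.

It suffices to prove the estimates with $\tilde\psi$ and $\tilde\varphi$ on $[0,T']$, and then let $\varepsilon\to0$.

### The boundary estimate in Theorem 1

Here $b\le b_H$ is the drift of $\psi$. Let $\sigma=(u-\tilde\psi(\rho,t))_+$ and $k=\tilde\psi'(\rho,t)$. The function $\sigma$ vanishes for small $t$ and outside a fixed compact subset of $\Omega$.

Suppose $\sigma\not\equiv0$, and let $t_0\in(0,T')$ be the infimum of the times at which it is nonzero. Choose $A$ so that the conditions of Lemma 6(ii) on $k$ and on $g=u_t-F$ hold for almost every $t\in[t_0,T']$. Choose $\theta$ with $A\theta\le\frac\varepsilon2\min\mu(k)$. By continuity, $\sigma\le\delta_\theta$ on some interval $[t_0,t_1]$ with $t_1>t_0$.

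On a ray of $\rho$ we have $\sigma'\le|Du|-k$ where $\sigma>0$. Lemma 4(iii), and Lemma 5(ii) applied to $a(k)\sigma$, give
$$\int_{\{\sigma>0\}}a(k)(|Du|-k)h\,dz\ge\int a(k)\sigma'h\,dz\ge\int\big(b\,a(k)-a'(k)\tilde\psi''\big)\sigma h\,dz .$$
The last integrand is $-\mu(k)(\mathcal L_b\tilde\psi)\sigma h$. Integrate over the rays and use (9) and (19). For almost every $t\in[t_0,t_1]$ this gives
$$\int\mu(k)(u_t-\tilde\psi_t)\sigma\le\int\Big(A\theta-\frac\varepsilon2\mu(k)\Big)\sigma\le0 .$$

The weight $\mu(k)$ is bounded below and has bounded time derivative. So the absolutely continuous function $Y(t)=\int\mu(k)\sigma^2$ satisfies $Y'\le CY$ and $Y(t_0)=0$. Hence $\sigma=0$ on $[t_0,t_1]$, contradicting the choice of $t_0$.

The same argument applies to $-u$. Letting $\varepsilon\to0$ proves the first inequality in (6).

### The two-point estimate in both theorems

Now $b\le b_0$ is the drift of $\varphi$. Let $\ell=R$ in Theorem 1 and $\ell=\frac12\operatorname{diam}X$ in Theorem 2. Put
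$$Z(x,y,t)=u(y,t)-u(x,t)-2\tilde\varphi\big(\min\{d(x,y)/2,\ell\},t\big).$$
Then $Z<0$ at $t=0$ and on the diagonal.

In Theorem 1, the boundary estimate and (7) prove (6) for pairs with $d(x,y)\ge\rho(x)+\rho(y)$. They also show that $Z<0$ for those pairs. Every other pair has $\hat d=d<2R$. Each point $z$ of a minimizing geodesic joining such a pair lies in $\Omega$, because
$$2\rho(z)\ge\rho(x)+\rho(y)-d(x,y)>0 .$$

In both theorems it thus remains to prove $Z\le0$. The set $\{Z\ge0\}\subset\overline\Omega^2\times[0,T']$ is compact. Therefore (H1) and (H2) hold for all $t\le T'$, with one $A$ and one $\Sigma$.

Suppose $Z$ is somewhere positive, and let $t_0\in(0,T')$ be the infimum of the times at which this happens. If $\mu$ is not constant, enlarge $A$ so that $|u_t-F|\le A$ on $\Sigma\times[t_0,T']$. Take $\delta$ from Proposition 7, with $\varepsilon/4$ in place of $\varepsilon$. Choose $t_1>t_0$ with $Z\le\delta$ on $[t_0,t_1]$.

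Let $\mathcal E(t)=\mathcal E(u(t),\tilde\varphi(\cdot,t))$. By (11), $\mathcal E(t_0)=0$.

If $t\in[t_0,t_1]$ and $\mathcal E(t)>0$, take $\sigma$, $M$ and $s_*$ from Proposition 7 at time $t$. Part (a), together with (12) at another time $t'$, gives
$$\mathcal E(t')-\mathcal E(t)\ge\int\big(u(t')-u(t)\big)\sigma-M\big(\tilde\varphi(s_*,t')-\tilde\varphi(s_*,t)\big).\tag{20}$$
It follows that
$$\mathcal E(t)-\mathcal E(t')\le\delta\|u(t)-u(t')\|_{L^1(\Sigma)}+C|t-t'| .$$
This bound is trivial when $\mathcal E(t)=0$, so it holds for all $t,t'\in[t_0,t_1]$. Thus $\mathcal E$ is absolutely continuous there.

At almost every $t$, both $\mathcal E$ and the map $t\mapsto u(t)\in L^1(\Sigma)$ are differentiable, and (5) holds. If $\mathcal E(t)=0$ at such a time, then $\mathcal E'(t)=0$. Otherwise, letting $t'\to t$ from both sides in (20) and using Proposition 7(b) and (19),
$$\mathcal E'(t)=\int u_t\sigma-M\tilde\varphi_t(s_*,t)\le M\Big(\mathcal L_b\tilde\varphi+\frac\varepsilon4+F_0-\tilde\varphi_t\Big)(s_*,t)<0 .$$
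So $\mathcal E=0$ on $[t_0,t_1]$. By (11), $Z\le0$ there, contradicting the choice of $t_0$. ∎

## 6. Proof of Theorem 3

Here $a(r)=r^{p-1}$ and $\mu=1$. For $c,\nu>0$, define $\phi$ on $[0,\ell]$ by
$$\phi(0)=0,\qquad\phi'(s)^{p-1}=c\,\Gamma(\ell+\nu-s).$$
It is smooth and concave, with $\phi'>0$. Since $\Gamma'-B\Gamma=1$, it satisfies $\mathcal L_{-B}\phi=-c$.

**(a)** Choose $c$ so that $\phi'\ge\mathrm{Lip}(u_0)$, and put $L=\phi'(0)+1$. Let $\mathcal K$ be the set of $L$-Lipschitz functions on $X$ that vanish off $\Omega$. It is closed and convex in $L^2(\Omega)$.

Let $v(t)$ be the gradient flow, starting at $u_0$, of $\mathrm{Ch}_p$ restricted to $\mathcal K$. By [Br], $v_t\in L^2(0,\infty;L^2)$, and for almost every $t$,
$$\mathrm{Ch}_p(\xi)-\mathrm{Ch}_p(v)\ge\int v_t\,(v-\xi)\qquad\text{for all }\xi\in\mathcal K.\tag{21}$$
Since $v$ is continuous in $L^2$ and uniformly Lipschitz in space, it is jointly continuous.

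The proofs in Sections 4 and 5 use (4) only through Lemma 6, with the competitors $v-\tau\sigma$ for $0<\tau<1$. For $\varphi=\psi=\phi$, these competitors belong to $\mathcal K$:

- In the boundary estimate, $v-\sigma=\min\{v,\tilde\psi(\rho,t)\}$ and $\tilde\psi'\le L$. The estimate for $-v$ is symmetric.
- In the two-point estimate, $v-\sigma$ is, in $\Omega$, the median of $v$ and $k\zeta\pm\lambda$, where $k\le L$. It equals $v$ outside a compact subset of $\Omega$. So it is locally $L$-Lipschitz on the geodesic space $X$, and hence $L$-Lipschitz.

Those proofs therefore apply to $v$, and they give $\mathrm{Lip}(v(t))\le\phi'(0)<L$.

Now let $\xi$ be any Lipschitz function vanishing off $\Omega$. Then $v+\tau(\xi-v)\in\mathcal K$ for small $\tau>0$, so (21) holds for $\xi$ by convexity. Such functions are dense in $N_0^{1,p}(\Omega)\cap L^2$, by truncation and [BB, Chapter 5]. Hence $-v_t\in\partial\mathrm{Ch}_p(v)$. By uniqueness of gradient flows, $v(t)=S_tu_0$, and it is a solution of (5).

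**(b)** First let $u_0\ne0$ be Lipschitz. Fix $t_1>0$, put $c=\|u_0\|_\infty/t_1$, and apply Theorem 1 or 2 on $[0,t_1)$ with
$$\varphi=\psi=\phi+c(t_1-t).$$
Letting $t\uparrow t_1$ gives $\mathrm{Lip}(S_{t_1}u_0)\le\phi'(0)$. Now let $\nu\downarrow0$.

A general bounded $u_0$ is an $L^2$ limit of Lipschitz data with the same sup bound. The estimate passes to the limit because $S_t$ is an $L^2$ contraction.

**(c)** Regard $u$ as a stationary solution of (5), with $F=-\Delta_pu$ and $F_0=\|\Delta_pu\|_\infty$. For $c>F_0$, use
$$\varphi=\psi=\phi+(c-F_0)(t_1-t),$$
with $t_1$ so large that the initial inequalities hold. Let $t\uparrow t_1$, and then let $c\downarrow F_0$ and $\nu\downarrow0$.

**(d)** We have $b_H(s)\ge b_0(s)\ge Ks$. The functions
$$e^{-Kt}s\qquad\text{and}\qquad\operatorname{erf}\Big(\frac{s}{2\sqrt{\vartheta(t+\tau)}}\Big),\quad\tau>0,$$
are concave increasing solutions of $\varphi_t=\varphi''-Ks\varphi'$. A multiple of the first gives the first estimate.

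For the second estimate, let $u_0$ be Lipschitz and multiply the second function by any number larger than $\|u_0\|_\infty$. For small $\tau$, the product dominates $\min\{\mathrm{Lip}(u_0)s,\|u_0\|_\infty\}$ at $t=0$. Apply Theorem 1 or 2. Then let $\tau\downarrow0$ and let the factor decrease to $\|u_0\|_\infty$. General bounded data follow by approximation as in (b). ∎

## 7. The smooth case and sharpness

### Viscosity solutions

On nonsmooth spaces we have assumed $\alpha,\beta>0$. On manifolds, Theorem 1 also holds for the full class of operators and solutions in [LTW], including the degenerate ones.

**Proposition 8.** *Let $\overline\Omega$ be a compact weighted manifold with smooth boundary, with $\mathrm{Ric}^N_f\ge K$ and $H_f\ge H$. Then Theorem 1, with $F_0=0$, holds for viscosity solutions of (1) with arbitrary continuous $\alpha,\beta\ge0$ on $[0,\infty)$.*

*Proof.* We use two local computations from the proofs of [LTW, Theorems 3.1 and 5.1]. They are valid for smooth profiles with positive derivative.

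- If $u-\tilde\psi(\rho,t)$ has an interior local maximum at $(x,t)$, then $\tilde\psi_t\le\mathcal L_{b_H}\tilde\psi$ at $(\rho(x),t)$. For $N=\infty$, the parallel variation fields used there give the drift $H+Ks$.
- Suppose $u(y,t)-u(x,t)-2\tilde\varphi(d(x,y)/2,t)$ has a local maximum with $t>0$, at distinct points joined by a minimizing geodesic in $\Omega$. Then $\tilde\varphi_t\le\mathcal L_{b_0}\tilde\varphi$ at $(d(x,y)/2,t)$.

Take $\tilde\psi$ and $\tilde\varphi$ from Section 5 and add $\varepsilon/(T'-t)$ to each, so that positive suprema are attained at times in $(0,T')$. A positive maximum of $\pm u-\tilde\psi(\rho,t)$ is interior and contradicts (19). This proves the boundary estimate.

As in Section 5, a positive maximum of $Z$ can then occur only where $0<d(x,y)<\rho(x)+\rho(y)$. The minimizing geodesic lies in $\Omega$, so the second computation contradicts (19). ∎

### Sharpness

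Let $H\le0$ and $F_0=0$, and suppose $b_H$ is finite on $[0,R]$. Let $\psi$ be a concave $H$-supersolution with $\psi_t=\mathcal L_{b_H}\psi$ and $\psi(0,t)=\psi'(R,t)=0$. For the heat equation with $K=H=0$, an example is $e^{-(\pi/2R)^2t}\sin(\pi s/2R)$.

Take $X=[-R-1,R+1]$ and $\Omega=\{|x|>1\}$. Give $X$ a smooth positive density equal to $\exp(-\int_0^{|x|-1}b_H)$ on $\Omega$. Then
$$u(x,t)=\operatorname{sgn}(x)\,\psi(|x|-1,t)$$
is a solution. With $\varphi=\psi$, both inequalities in (6) are equalities at the pairs $(-x,x)$, at every distance and every time.

For $H=0$, the odd extension of $\psi$ to $[-R,R]$, with density $\exp(-\int_0^xb_0)$, gives equality in Theorem 2.

### Positive mean curvature cannot enter the equation for the modulus

For $\Lambda>0$, [LTW, Theorem 1.1(1)] asserts that a concave $H$-supersolution is a modulus of continuity. Here is a counterexample.

Take the heat equation on the unit ball of $\mathbb R^n$, $n\ge2$, with $N=n$, $\kappa=0$ and $\Lambda=\frac12$. Then $b_H(s)=(n-1)/(2-s)\ge(n-1)s$ on $[0,1]$. So $\varphi=e^{-(n-1)t}s$ is a concave $H$-supersolution.

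Let $u_0$ be smooth, compactly supported, 1-Lipschitz, and equal to $x_1$ near the origin. All hypotheses of that statement hold, and it would give $\mathrm{Lip}(u(t))\le e^{-(n-1)t}$. But $\Delta\partial_1u_0(0)=0$, so $\partial_1u(0,t)=1+o(t)$. This is a contradiction for small $t$.

Thus, when $H>0$, the drift $b_0$ for $\varphi$ in Theorem 1 cannot be replaced by $b_H$.
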